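# An elementary proof of the Abel–Jacobi theorem for graphs with modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jordan, Ribet and Scholl compare four groups attached to a graph with modulus: the ray class group, the generalized Jacobian, the generalized Picard group, and the group of rigidified harmonic torsors. We give a short, self-contained proof of their comparison theorem, with its signs, for arbitrary moduli and for finite or infinite graphs. The main step is to extend the boundary operator from integers on edges to affine functions on edges. This one operator then induces all the comparison isomorphisms.

## 1. Previous results and what is new

For finite graphs without modulus, Abel's theorem is due to Bacher, de la Harpe and Nagnibeda [BHN]. Baker and Faber [BF, Theorem 2.8] give a proof by the snake lemma. For metric graphs, Mikhalkin and Zharkov [MZ] identify divisor classes with torsors under harmonic functions; [KR, §2.1] is a recent account. The sheaves used below come from Molcho and Wise [MW].

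The theory with modulus is due to Jordan, Ribet and Scholl [JRS], and arose from their work on Néron models [JRS0]. Their main result is [JRS, Theorem 3.4.6], extended to infinite graphs in [JRS, §§3.6, 3.9]. I know of no other proof of the full statement.

Their algebraic argument for finite graphs is already short, and we keep its use of the map $\partial\oplus\mathrm{id}$. The theorem below is theirs. What is new is the replacement of the two long parts of its proof.

1. **Torsors.** The proof in [JRS, §§2.5, 3.5, 3.6] uses a vanishing theorem in sheaf cohomology and long exact sequences. For non-reduced moduli it needs a second argument, with hypercohomology and a sign computation in the derived category. We replace all of this by the definition (2) and the one-line identity (5). Reduced and non-reduced moduli are treated together, and the diagram commutes by construction.

2. **Infinite graphs.** The splitting theorem [JRS, Theorem 3.9.1] is proved by passing to a spanning tree, treating finite trees, pruning finite branches, and then treating the remaining infinite tree. We replace this by one paragraph about level sets (Lemma 1), which applies directly to any graph with modulus.

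No result of [JRS] is assumed. We also prove the classical lemma of Specker which [JRS] quotes. Section 2 recalls the definitions, and Section 3 is the whole proof. Section 4 deduces the universal property and the description of the generalized Picard group as an extension.

## 2. Definitions and statement

Let $G=(V,E,o,t)$ be a connected, locally finite, oriented graph. Loops and multiple edges are allowed. A *modulus* $\mathfrak m$ is a family $(w_i)_{i\in I}$ of vertices in which each vertex occurs finitely often. It may have repetitions and may be infinite or empty. The sets $V,E,I$ are countable.

We regard $\mathbb Z[X]$ as the group of finitely supported functions in $\mathbb Z^X$. We write $\langle\ ,\ \rangle$ for the dot product and $M^\vee=\operatorname{Hom}(M,\mathbb Z)$. For functions $f,\omega,k$ on $V,E,I$ respectively, put

$$
df(e)=f(t(e))-f(o(e)),\qquad
\partial\omega(v)=\sum_{t(e)=v}\omega_e-\sum_{o(e)=v}\omega_e,\qquad
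\Delta=\partial d,
$$

$$
f|_I=(f(w_i))_{i\in I},\qquad
\rho k(v)=\sum_{w_i=v}k_i,\qquad
\operatorname{div}f=(\Delta f,\ f|_I).
$$

These operators preserve finite support. (In [JRS], $\partial$ on cochains is written $d^\dagger$, and $d$ on chains is written $\partial^\dagger$.)

### Ray class groups

Set

$$
\mathrm{Cl}_{\mathfrak m}=\frac{\mathbb Z[V]\oplus\mathbb Z[I]}{\operatorname{div}\mathbb Z[V]},
\qquad
\widehat{\mathrm{Cl}}_{\mathfrak m}=\frac{\mathbb Z^V\oplus\mathbb Z^I}{\operatorname{div}\mathbb Z^V}.
$$

Inclusion induces $\iota:\mathrm{Cl}_{\mathfrak m}\to\widehat{\mathrm{Cl}}_{\mathfrak m}$. The subgroups $\mathrm{Cl}^0_{\mathfrak m}$ and $\widehat{\mathrm{Cl}}{}^0_{\mathfrak m}$ are obtained by replacing the first summand of the numerator by $\partial\mathbb Z[E]$ and $\partial\mathbb Z^E$ respectively. Since $G$ is connected, $\partial\mathbb Z[E]$ is the group of divisors of degree zero.

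### The Picard group and the Jacobian

The *extended graph* $G_{\mathfrak m}$ has one new vertex $\star$ and, for each $i\in I$, a new edge from $\star$ to $w_i$. We extend functions on $V$ by $f(\star)=0$. The coboundary of $f$ on $G_{\mathfrak m}$ is then

$$Df=(df,\ f|_I).$$

Every coboundary has this form, since constants have coboundary zero. The *generalized Picard group* is $H^1(G_{\mathfrak m},\mathbb Z)$ modulo the harmonic forms on $G$:

$$
\mathrm P_{\mathfrak m}=\frac{\mathbb Z^E\oplus\mathbb Z^I}{(\ker\partial|_{\mathbb Z^E}\oplus0)+D\mathbb Z^V}.
$$

Define $\chi[\omega,k]=[\partial\omega,k]\in\widehat{\mathrm{Cl}}{}^0_{\mathfrak m}$.

Next let

$$
\mathcal H=\{(\omega,k)\in\mathbb Z^E\oplus\mathbb Z^I:\ \partial\omega+\rho k=0\}.
$$

For finite $G$, this is the group of harmonic forms on $G_{\mathfrak m}$, because the condition at $\star$ is the sum of the others up to sign. For infinite $G$, it is the group used in [JRS, §3.9]. Note that

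$$
\langle(\omega,k),Df\rangle=\langle\partial\omega+\rho k,\ f\rangle
\qquad(f\in\mathbb Z[V]). \tag{1}
$$

With $H_1(G)=\ker\partial|_{\mathbb Z[E]}$, the *generalized Jacobian* is

$$
\mathrm J_{\mathfrak m}=\mathcal H^\vee\big/\{\langle(\gamma,0),\cdot\,\rangle:\gamma\in H_1(G)\}.
$$

The *Abel–Jacobi map* is

$$
\mathrm{AJ}[\partial\gamma,k]=[\langle(\gamma,k),\cdot\,\rangle]
\qquad(\gamma\in\mathbb Z[E],\ k\in\mathbb Z[I]).
$$

The map $\zeta:\mathrm J_{\mathfrak m}\to\mathrm P_{\mathfrak m}$ restricts a functional to $H_1(G_{\mathfrak m})\subset\mathcal H$ and uses the usual identification $H_1(G_{\mathfrak m})^\vee=H^1(G_{\mathfrak m},\mathbb Z)$.

### Rigidified torsors

Whenever torsors are involved we assume $E\neq\emptyset$, as does [JRS]. Give each edge of the geometric realization $|G|$ the coordinate $x\in[0,1]$, running from origin to terminus, and put

$$A=\mathbb Z+\mathbb Zx.$$

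Let $\mathrm{PL}$ be the sheaf of continuous functions which on each edge are locally given by elements of $A$. A germ at a vertex $v$ consists of an integer value and an integer outgoing slope on each half-edge at $v$. Let $\operatorname{diff}_v$ be minus the sum of these slopes. The subsheaf $\mathrm{Harm}\subset\mathrm{PL}$ is defined by the vanishing of all $\operatorname{diff}_v$. Its sheaf of slopes is $\Omega=\mathrm{Harm}/\mathbb Z$.

Let $L$ be a $\mathrm{Harm}$-torsor. The quotient of its stalk $L_v$ by the harmonic germs vanishing at $v$ is a $\mathbb Z$-torsor $L(v)$. We write $\sigma(v)\in L(v)$ for the image of a germ $\sigma$. A *rigidification* is a family of elements $s_i\in L(w_i)$.

The isomorphism classes of rigidified torsors form a group $\mathrm{Pic}_{\mathfrak m}$ under the usual sum of torsors. The subgroup $\mathrm{Pic}^0_{\mathfrak m}$ consists of those for which the $\Omega$-torsor $L/\mathbb Z$ is trivial.

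There are two natural constructions.

* For $(a,k)\in\mathbb Z^V\oplus\mathbb Z^I$, let $\delta(a,k)$ be the torsor of local $\mathrm{PL}$ functions satisfying $\operatorname{diff}_v=a(v)$ at each vertex. Its rigidification $s_i$ is the class of the germs with value $k_i$ at $w_i$.

* For $(\omega,k)\in\mathbb Z^E\oplus\mathbb Z^I$, take the $\mathbb Z$-torsor with sections $\sigma_v$ near the vertices such that $\sigma_{t(e)}-\sigma_{o(e)}=\omega_e$ along $e$. Rigidify it by $s_i=\sigma_{w_i}(w_i)-k_i$. Extending the structure group from $\mathbb Z$ to $\mathrm{Harm}$ gives $q(\omega,k)$.

These are the maps $\delta_{\mathfrak m}$ and $q_{\mathfrak m*}$ of [JRS], with the same signs. The second is denoted $(**)$ in [JRS, §3.6].

**Theorem** (Jordan–Ribet–Scholl). *The maps above are well-defined homomorphisms, and the following diagram commutes.*

$$
\begin{array}{ccccc}
\mathrm{Cl}_{\mathfrak m}&\xrightarrow{\ \iota\ }&\widehat{\mathrm{Cl}}_{\mathfrak m}&\xrightarrow{\ -\delta\ }&\mathrm{Pic}_{\mathfrak m}\\[2pt]
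\cup&&\cup&&\cup\\[2pt]
\mathrm{Cl}^0_{\mathfrak m}&\xrightarrow{\ \iota\ }&\widehat{\mathrm{Cl}}{}^0_{\mathfrak m}&\xrightarrow{\ -\delta\ }&\mathrm{Pic}^0_{\mathfrak m}\\[2pt]
\big\downarrow{\scriptstyle\mathrm{AJ}}&&\big\uparrow{\scriptstyle\chi}&&\big\uparrow{\scriptstyle q}\\[2pt]
\mathrm J_{\mathfrak m}&\xrightarrow{\ \zeta\ }&\mathrm P_{\mathfrak m}&=&\mathrm P_{\mathfrak m}
\end{array}
$$

*The maps $\mathrm{AJ}$, $\chi$, $q$ and both maps $-\delta$ are isomorphisms. If $G$ is finite, so are $\zeta$ and both maps $\iota$.*

If $E=\emptyset$, the right-hand column is omitted. Taking $I=\emptyset$ gives the theorem without modulus.

## 3. Proof

### 3.1. One operator on three groups

Consider the inclusions

$$\mathbb Z[E]\subset\mathbb Z^E\subset A^E.$$

Extend $\partial$ to $A^E$ by evaluating each affine function at the *far* end of its edge:

$$
\partial u(v)=\sum_{t(e)=v}u_e(0)-\sum_{o(e)=v}u_e(1). \tag{2}
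$$

The integers $u_e(0)$ and $u_e(1)$ can be chosen independently, and each occurs in (2) for exactly one vertex. If $E\ne\emptyset$, every vertex has at least one such term, so $\partial A^E=\mathbb Z^V$.

For each row of the table below, put

$$Q_n=\frac{C\oplus K}{(\ker\partial|_C\oplus0)+DF}.$$

| $n$ | $C$ | $K$ | $F$ | $(\partial C\oplus K)/\operatorname{div}F$ |
|---|---|---|---|---|
| 1 | $\mathbb Z[E]$ | $\mathbb Z[I]$ | $\mathbb Z[V]$ | $\mathrm{Cl}^0_{\mathfrak m}$ |
| 2 | $\mathbb Z^E$ | $\mathbb Z^I$ | $\mathbb Z^V$ | $\widehat{\mathrm{Cl}}{}^0_{\mathfrak m}$ |
| 3 | $A^E$ | $\mathbb Z^I$ | $\mathbb Z^V$ | $\widehat{\mathrm{Cl}}_{\mathfrak m}$ |

The map $\partial\oplus\mathrm{id}$ has kernel $\ker\partial|_C\oplus0$ and sends $Df$ to $\operatorname{div}f$. It therefore induces an isomorphism $\Phi_n$ from $Q_n$ to the group in the last column. The inclusions between the rows give a commutative diagram

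$$
\begin{array}{ccccc}
Q_1&\longrightarrow&Q_2&\longrightarrow&Q_3\\[2pt]
{\scriptstyle\Phi_1}\big\downarrow\wr&&{\scriptstyle\Phi_2}\big\downarrow\wr&&{\scriptstyle\Phi_3}\big\downarrow\wr\\[2pt]
\mathrm{Cl}^0_{\mathfrak m}&\xrightarrow{\ \iota\ }&\widehat{\mathrm{Cl}}{}^0_{\mathfrak m}&\subset&\widehat{\mathrm{Cl}}_{\mathfrak m}.
\end{array} \tag{3}
$$

By definition $Q_2=\mathrm P_{\mathfrak m}$ and $\Phi_2=\chi$. It remains to recognize the two outer columns.

### 3.2. The group $Q_3$ is $\mathrm{Pic}_{\mathfrak m}$

We use the standard description of torsors by transition functions. On an open edge, $\mathrm{Harm}$ is the constant sheaf $A$. A torsor is locally constant there, hence constant. So a germ at a vertex continues uniquely from each half-edge to the whole open edge.

Given a rigidified torsor $(L,s)$, choose a germ $\sigma_v\in L_v$ at every vertex. Let $\sigma_e^o$ and $\sigma_e^t$ be the continuations to $e$ from its initial and terminal ends. These may differ even when $e$ is a loop. Define the *gluing data* $(u,k)\in A^E\oplus\mathbb Z^I$ by

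$$
u_e=\sigma_e^t-\sigma_e^o,\qquad k_i=\sigma_{w_i}(w_i)-s_i. \tag{4}
$$

Every pair $(u,k)$ occurs. Indeed, cover $|G|$ by the open edges and by small disjoint stars around the vertices; there are no triple overlaps. Glue trivial torsors on these sets so that the zero sections of the stars become $0$ at the initial end of $e$ and $u_e$ at its terminal end. Then define $s_i$ by (4).

The pair also determines $(L,s)$ up to isomorphism, since the sections $\sigma_v$ and $\sigma_e^o$ trivialize $L$ on this cover with exactly these transition functions. Gluing data add when torsors are added. Thus $\mathrm{Pic}_{\mathfrak m}$ is the quotient of $A^E\oplus\mathbb Z^I$ by the changes in (4) caused by replacing $\sigma$ with $\sigma+h$, for $h\in\prod_v\mathrm{Harm}_v$.

To compute these changes, take any family $h\in\prod_v\mathrm{PL}_v$. It is given by arbitrary integer values $f(v)$ and outgoing slopes $p_e,r_e$:

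$$
h_e^o=f(o(e))+p_ex,\qquad h_e^t=f(t(e))+r_e(1-x).
$$

Put $b_e=r_e(1-x)-p_ex$, so that $b_e(0)=r_e$ and $b_e(1)=-p_e$. Then $h\mapsto(f,b)$ is a bijection onto $\mathbb Z^V\oplus A^E$. By (2), $\partial b(v)$ is the sum of the outgoing slopes at $v$. Hence

$$
h^t-h^o=df+b,\qquad \partial b=-\operatorname{diff}h. \tag{5}
$$

The changes caused by harmonic $h$ are therefore exactly the pairs $(b,0)+Df$ with $\partial b=0$. These are the relations defining $Q_3$, so gluing data identify

$$\mathrm{Pic}_{\mathfrak m}=Q_3.$$

*The map $\delta$.* For the torsor $\delta(a,k)$, identity (5) lets us choose $\sigma=h$ with $f=0$ and $\partial b=-a$. The gluing data are $(b,-k)$, and $\Phi_3[b,-k]=-[a,k]$. Thus $-\delta=\Phi_3^{-1}$.

*The map $q$.* The torsor $q(\omega,k)$ has gluing data $(\omega,k)$. So $q$ is the arrow $Q_2\to Q_3$, which is injective by (3). Its image consists of the rigidified torsors admitting germs $\sigma_v$ for which every $u_e$ is constant. A global section of $L/\mathbb Z$ is precisely a choice of germs $\sigma_v$ modulo constants whose continuations agree modulo constants. So the image of $q$ is $\mathrm{Pic}^0_{\mathfrak m}$.

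### 3.3. The group $Q_1$ is $\mathrm J_{\mathfrak m}$

**Lemma 1.** *The group $M=(\mathbb Z[E]\oplus\mathbb Z[I])/D\mathbb Z[V]$ is free, with a basis consisting of classes of edges of $G_{\mathfrak m}$.*

*Proof.* List the edges of $G_{\mathfrak m}$ as $e_1,e_2,\dots$. Let $M_n\subset M$ be generated by the first $n$ of them, with $M_0=0$. Suppose that $e_n$ has finite order in $M_n/M_{n-1}$. Then there is $f\in\mathbb Z[V]$ with $Df(e_n)\ne0$ and $Df(e_j)=0$ for all $j>n$. The values of $f$ at the two ends of $e_n$ differ, so one of them, say $c$, is nonzero. Let $g$ be the indicator function of $f^{-1}(c)$. It has finite support and vanishes at $\star$. Moreover $Dg(e_n)=\pm1$, and $Dg$ vanishes wherever $Df$ does. The relation $Dg=0$ in $M$ now gives $e_n\in M_{n-1}$. So each $M_n/M_{n-1}$ is zero or infinite cyclic, and the $e_n$ for which it is nonzero form a basis of $M$. ∎

**Lemma 2** (Specker [Sp]). *If $M$ is free of at most countable rank, the evaluation map $M\to M^{\vee\vee}$ is an isomorphism.*

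*Proof.* This is clear in finite rank, which is all that finite graphs require. In infinite rank we must show that every homomorphism $\varphi:\mathbb Z^{\mathbb N}\to\mathbb Z$ is a finite combination of coordinates. We recall the classical argument.

Let $a_n$ be the value of $\varphi$ on the $n$th unit vector. Choose positive integers $N_1\mid N_2\mid\cdots$ with $N_{n+1}>n+|S_n|$, where $S_n=\sum_{j\le n}N_ja_j$. The integer $y=\varphi(N_1,N_2,\dots)$ is congruent to $S_n$ modulo $N_{n+1}$. Hence $S_n=y$ for all $n\ge|y|$, and so $a$ has finite support.

Now $\psi=\varphi-\langle a,\cdot\,\rangle$ kills finitely supported sequences. For $p=2,3$, its value on a sequence $(p^nz_n)_n$ is divisible by every power of $p$, and so is zero. Every sequence has the form $(2^nz_n+3^nz'_n)_n$. Thus $\psi=0$. ∎

By (1), $M^\vee=\mathcal H$. The two lemmas show that $c\mapsto\langle c,\cdot\,\rangle$ is an isomorphism $M\to\mathcal H^\vee$. Dividing both sides by the image of $H_1(G)$ identifies

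$$Q_1=\mathrm J_{\mathfrak m}.$$

Under this identification, the definition of the Abel–Jacobi map reads $\mathrm{AJ}=\Phi_1^{-1}$. The restriction of $\langle c,\cdot\,\rangle$ to $H_1(G_{\mathfrak m})$ is the cohomology class of the cochain $c$, so $\zeta$ is the arrow $Q_1\to Q_2$.

### 3.4. Conclusion

The top row of (3) is now

$$\mathrm J_{\mathfrak m}\xrightarrow{\ \zeta\ }\mathrm P_{\mathfrak m}\xrightarrow{\ q\ }\mathrm{Pic}_{\mathfrak m},$$

and $q$ is injective with image $\mathrm{Pic}^0_{\mathfrak m}$. The vertical isomorphisms are $\mathrm{AJ}^{-1}$, $\chi$ and $(-\delta)^{-1}$. This gives the two lower squares of the theorem and shows that $-\delta$ maps $\widehat{\mathrm{Cl}}{}^0_{\mathfrak m}$ onto $\mathrm{Pic}^0_{\mathfrak m}$. The upper squares commute by restriction.

If $G$ is finite, then $\mathbb Z[X]=\mathbb Z^X$ for $X=V,E,I$. So both maps $\iota$ and the arrow $Q_1\to Q_2$ are identities. This proves the theorem. ∎

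## 4. The universal property and the extension class

For completeness we derive the accompanying results [JRS, Propositions 3.1.4 and 3.7.2, Theorem 3.7.3].

For an abelian group $B$, call $(f,g)\in B^V\oplus B^I$ *$\mathfrak m$-harmonic* if $\Delta f+\rho g=0$.

**Corollary 1.** *Fix $v_0\in V$. Homomorphisms $\varphi:\mathrm J_{\mathfrak m}\to B$ correspond bijectively to $\mathfrak m$-harmonic pairs with $f(v_0)=0$, by*

$$f(v)=\varphi(\mathrm{AJ}[v-v_0,0]),\qquad g_i=\varphi(\mathrm{AJ}[0,i]).$$

*Proof.* A homomorphism $\partial\mathbb Z[E]\oplus\mathbb Z[I]\to B$ is the dot product with a unique pair $(f,g)$ satisfying $f(v_0)=0$. Since $\Delta$ is symmetric, its value on $\operatorname{div}(v)$ is $(\Delta f+\rho g)(v)$. So it factors through $\mathrm{Cl}^0_{\mathfrak m}\cong\mathrm J_{\mathfrak m}$ exactly when the pair is $\mathfrak m$-harmonic. ∎

Now let $G$ be finite and $I\ne\emptyset$. Write $\mathrm J$ and $\mathrm P$ for the groups with empty modulus. Since $d$ and $\partial$ are adjoint, there is an orthogonal decomposition $\mathbb Q^E=\ker\partial\oplus d\mathbb Q^V$. In particular $\mathrm P$ is finite. Let $\pi$ be the projection onto the first summand. The usual duality pairing $\mathrm J\times\mathrm P\to\mathbb Q/\mathbb Z$ is

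$$(\mathrm{AJ}[\partial\gamma],[\omega])\longmapsto\langle\gamma,\pi\omega\rangle\bmod\mathbb Z.$$

**Corollary 2.** *There is an exact sequence*

$$0\to\mathbb Z^I/\mathbb Z\to\mathrm P_{\mathfrak m}\to\mathrm P\to0.$$

*If $c\in\mathbb Z[I]$ has sum zero, the pushout of this extension along $\langle c,\cdot\,\rangle$ is the pullback of $0\to\mathbb Z\to\mathbb Q\to\mathbb Q/\mathbb Z\to0$ along the character of $\mathrm P$ given by $\mathrm{AJ}[\rho c]$.*

*Proof.* The map $[\omega,k]\mapsto[\omega]$ is onto, and its kernel consists of the classes $[0,k]$. Such a class vanishes exactly when $k=f|_I$ for some $f$ with $\Delta f=0$. Since $\langle\Delta f,f\rangle=\langle df,df\rangle$, these $f$ are the constants. This proves exactness.

Choose $\gamma\in\mathbb Z[E]$ with $\partial\gamma=\rho c$, and set

$$\lambda(\omega,k)=\langle c,k\rangle-\langle\gamma,\ \omega-\pi\omega\rangle.$$

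This kills $\ker\partial\oplus0$ and every $Df$. It therefore defines a homomorphism $\mathrm P_{\mathfrak m}\to\mathbb Q$ extending $\langle c,\cdot\,\rangle$. Modulo $\mathbb Z$ it equals $\langle\gamma,\pi\omega\rangle$, so it is the required morphism of extensions. ∎

## 5. Remarks

**Specker's lemma cannot be avoided.** Take a one-way infinite path with a loop at every vertex, and let $I=\emptyset$. A harmonic form vanishes on the path and is arbitrary on the loops, so $\mathcal H=\mathbb Z^{\mathbb N}$. The Abel–Jacobi map is zero, since $\gamma$ can be chosen on the path. Its surjectivity then says that every functional on $\mathbb Z^{\mathbb N}$ is a finite combination of coordinates. So Lemma 2 is a special case of the theorem.

**Sources of the methods.** The isomorphisms $\Phi_1$ and $\Phi_2$ appear in [JRS, Lemma 3.8.5]. The gluing data (4) are ordinary Čech cocycles, and the case of (5) with $f=0$ and constant $b_e$ occurs as a sign check in the proof of [JRS, Theorem 2.5.8]. Definition (2) is what turns that check into a computation of the whole group $\mathrm{Pic}_{\mathfrak m}$. Lemma 1 combines two familiar devices: taking a cut from a level set, and filtering a group by an ordered generating set, as in Bergman's proof of Nöbeling's theorem (see [F, §97]).
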